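\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Oh{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fh{\mathfrak{h}}
\def\la{\lambda}
\def\e{\varepsilon}
\def\ot{\otimes}
\def\det{\mathrm{det}}
\def\per{\mathrm{per}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\End{\mathrm{End}}
\def\Sym{\mathsf{Sym}}
\def\sk{\mathrm{sk}}
\def\tR{\widetilde{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
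\newcommand{\ol}[1]{\overline{#1}}

\title{{\bf Multiplicities in the orbit closures\\ of the determinant and the permanent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicities in the coordinate ring of the orbit closure of the $n\times n$ determinant are bounded above by symmetric rectangular Kronecker coefficients. We prove that this bound is attained by every partition that has at least $7/8$ of its boxes, plus a number of boxes polynomial in $n$, in columns of length $n^2$. The fraction $7/8$ cannot be replaced by any constant below $1/2$. For the permanent we prove a corresponding formula on a narrower cone of partitions. Both results rest on a bound for the nonnormality of these orbit closures: a power of the fundamental invariant, of degree polynomial in $n$, multiplies the whole normalization into the coordinate ring. The proofs use the Brian\c{c}on--Skoda theorem and a sharpening of Flanders' inequality for semistable lattices of matrices.
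\end{abstract}

\section{Introduction}

\subsection{Motivation}

Geometric complexity theory, initiated by Mulmuley and Sohoni \cite{MS1,MS2}, tries to separate orbit closures of forms by comparing multiplicities in their coordinate rings. Its central examples are the determinant $w=\det_n$ and the permanent $w=\per_n$ under the group $G=\GL_m$, where $m=n^2$. The multiplicities for the orbit $Gw$ depend only on the stabilizer of $w$. For the closure they give the upper bound
\begin{equation}\label{eq:upper}
 \mult_\la\Oh(\ol{Gw})\ \le\ \mult_\la\Oh(Gw).
\end{equation}
For the determinant and a partition $\la$ of $nd$ into at most $m$ parts, the right-hand side is the symmetric Kronecker coefficient $\sk(\la,n\times d)$. This is the multiplicity of the Specht module $[\la]$ in the symmetric square of $[d^n]$, see \cite[\S5.2]{BLMW}. To obtain lower bounds one has to know which functions on the orbit extend to the closure. This is the \emph{extension problem} of \cite{BLMW}. It has two sources of difficulty. The components of the boundary are not known, and the orbit closure is not normal, as Kumar~\cite{Ku13} showed; see also~\cite{BHI}.

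B\"urgisser and Ikenmeyer \cite{BI} proved that $\Oh(Gw)$ is obtained from $\Oh(\ol{Gw})$ by inverting one $\SL_m$-invariant, the \emph{fundamental invariant} $\Phi_w$. Hence \eqref{eq:upper} becomes an equality after sufficiently many full columns, that is, columns of length $m$, are added to $\la$. Their argument gives no bound on the number of columns.

The closest earlier work is that of Ikenmeyer and Kandasamy \cite{IK}. They obtained such a bound for power sums by a construction with tableaux, and derived multiplicity obstructions from stabilizers alone. They proposed the power sum as a model for the determinant and the permanent. For the determinant, lower bounds on multiplicities have mainly been obtained by evaluating highest weight vectors at boundary points, such as products of variables~\cite{Ku15} or padded power sums~\cite{BIP}. That method cannot detect a multiple of $\Phi_w$, since $\Phi_w$ vanishes on the boundary.

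\subsection{Results}

Let $n\ge3$. We write $R:=\Oh(\ol{Gw})$ and denote its normalization by $\tR$. Our first result bounds the failure of normality (Theorem~\ref{th:conductor}). There is a power $\Psi$ of the fundamental invariant such that
\[
 \Psi\cdot\tR\subseteq R,\qquad
 \deg\Psi=\begin{cases}O(n^{17})&\text{if }w=\det_n,\\ O(n^{30})&\text{if }w=\per_n.\end{cases}
\]
The same $\Psi$ works in all degrees.

Our main result determines the multiplicities on a translate of a full-dimensional cone of partitions (Theorem~\ref{th:main}). Let $\la$ be a partition of $nd$ into at most $m$ parts and let $\bar\la:=|\la|/m$ be its average row length. Note that $\la_m$ is the number of its full columns. We prove that, for an absolute constant $C$,
\[
 \mult_\la\Oh(\ol{G\det_n})=\sk(\la,n\times d)
 \qquad\text{if}\quad \la_m\ge\tfrac78\,\bar\la+Cn^{16}.
\]
In particular, each coefficient $\sk(\la,n\times d)$ appears as a multiplicity of the orbit closure in degree at most $8d+O(n^{17})$, after full columns are added to $\la$. The condition has the right form: for any $\theta<1/2$ and all large $n$, the statement is false with $\theta$ in place of $7/8$, whatever the additive term (Theorem~\ref{th:lower}).

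For the permanent, equality holds in \eqref{eq:upper} if $\la_m\ge(1-\frac1{3n^5})\bar\la+Cn^{29}$. As an application we obtain, from the two stabilizers, an occurrence obstruction of polynomial degree against $\per_n\in\ol{G\det_n}$ for every $n\ge3$ (Corollary~\ref{cor:obstruction}).

The proofs use no description of the boundary. We attach two quantities to $w$. The \emph{margin} measures how fast the fundamental invariant vanishes along an arbitrary degeneration of $w$. It controls which functions on the orbit are integral over $R$. The \emph{denominators} measure the cost of writing functions on the orbit as quotients of elements of $R$. This cost grows with the degree of the function. The Brian\c{c}on--Skoda theorem reduces the problem to functions of polynomially bounded degree, so that the cost has to be paid only once (Theorem~\ref{th:general}). The use of division theorems of this kind for degree bounds goes back to Brownawell's effective Nullstellensatz~\cite{Br}.

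The constant $7/8$ comes from a result on spaces of matrices. By Flanders' theorem \cite{Fl}, a space of $n\times n$ matrices of corank at least $k$ has codimension at least $nk$. We prove the bound $\frac87nk$ for spaces of full noncommutative rank, in a more general form for lattices over $\C[[t]]$ (Theorem~\ref{th:margin}).

Our partitions have $n^2$ rows, so they do not occur for padded permanents of smaller size, and we obtain no new bound on determinantal complexity. We also leave open the question from \cite{BI} whether $\Phi_{\det_n}$ has degree exactly $n^2$ for even $n$. We have not optimized the exponents.

\subsection{Organisation of the paper}

Section~\ref{se:prelim} collects facts on stabilizers, integral dependence and lattices. In Section~\ref{se:conductor} we define margins and denominators and derive the main results from two estimates, whose proofs are deferred. Section~\ref{se:denom} constructs the denominators, and Section~\ref{se:margin} bounds the margins.

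\section{Stabilizers, integral dependence and lattices}\label{se:prelim}

\subsection{Stabilizers and coordinate rings}

Throughout, $n\ge3$, $m=n^2$, $U=\C^{n\times n}$ and $G=\GL(U)$. The form $w$ is $\det_n$ or $\per_n$, viewed as a function on $U$. Its stabilizer $H=\{h\in G\mid w\circ h=w\}$ was determined by Frobenius and by Marcus and May, respectively; see \cite[\S2.1]{BI}.
\begin{itemize}
\item For $\det_n$, it is generated by the transposition and the maps $X\mapsto AXB$ with $A,B\in\SL_n$.
\item For $\per_n$, it is generated by the transposition, the permutations of rows and columns, and the maps $X\mapsto AXB$ with diagonal $A,B\in\SL_n$.
\end{itemize}
In both cases $H$ is reductive, it contains the $n$th roots of unity, and $\det(H)\subseteq\{\pm1\}$. We equip $U$ and $\End(U)$ with their standard Hermitian inner products and denote adjoints by $\dagger$. The Lie algebra $\fh$ of $H$ is stable under $\dagger$. Hence the trace form of $\End(U)$ is nondegenerate on $\fh$.

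Let $\cP:=\Oh(\End(U))$. This is a polynomial ring in $\ell:=n^4$ variables, the entries of a generic $g\in\End(U)$. We let $G$ act on $\cP$ by right translation and $H$ by left translation. We identify $R=\Oh(\ol{Gw})$ with the subalgebra of $\cP$ generated by the space $R_1$ spanned by the coefficients of $w\circ g$. Put $E:=\cP^H$. Then $E=\bigoplus_dE_d$, where $E_d$ consists of the invariants of degree $nd$ in $g$, and $R_d\subseteq E_d$.

Let $\Delta(g):=\det(g)$. For even $s\ge0$ we have $\Delta^s\in E_{ns}$, and
\[
 \Oh(Gw)=\Oh(G)^H=E[\Delta^{-2}].
\]
The fundamental invariant $\Phi_w$ is the smallest positive power of $\Delta$ that lies in $R$. The rings $R$ and $E$ have the same field of fractions and $E$ is normal. So we have inclusions of graded rings $R\subseteq\tR\subseteq E$.

We write $\mult_\la$ for the multiplicity of the Schur module $S_\la U$. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
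 E_d=\bigoplus_{\la}E[\la],\qquad E[\la]\simeq(S_\la U^*)^H\ot S_\la U,
\end{equation}
where $\la$ runs over the partitions of $nd$ into at most $m$ parts. The space $E[\la]$ is also the $\la$-isotypic component of $\Oh(Gw)$. If $s\le\la_m$ is even, then
\begin{equation}\label{eq:shift}
 E[\la]=\Delta^s\,E[\la-(s^m)].
\end{equation}

\subsection{Integral dependence}

An element $y\in\cP$ is \emph{integral over an ideal} $I$ if $y^j+c_1y^{j-1}+\dots+c_j=0$ for some $j\ge1$ and $c_i\in I^i$. These elements form an ideal $\ol I$, and $(\ol I)^k\subseteq\ol{I^k}$. Let $O:=\C[[t]]$ and $K:=\C((t))$, and let $v$ be the valuation. We use two classical facts.
\begin{itemize}
\item \emph{The curve criterion} \cite{LT}. We have $y\in\ol I$ iff $v(y(g))\ge\min_{c\in I}v(c(g))$ for all $g\in\End(U)\ot O$.
\item \emph{The Brian\c{c}on--Skoda theorem} \cite{BS}, \cite[\S9.6]{La}. Every ideal $I$ of a polynomial ring in $\ell$ variables over $\C$ satisfies $\ol{I^k}\subseteq I^{k-\ell}$ for $k\ge\ell$.
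\end{itemize}
Taking homogeneous parts in an equation of integral dependence, we get
\begin{equation}\label{eq:normalization}
 \tR_d=E_d\cap\ol{(R_1\cP)^d}.
\end{equation}
A product of subspaces of $\cP$ means the linear span of the products.

\begin{lemma}\label{le:division}
Let $\fb\subseteq R_e$ be a subspace and $k\ge\ell$. If $y\in E_{ke}$ is integral over $(\fb\cP)^k$, then $y\in\fb^{k-\ell}E_{\ell e}$.
\end{lemma}

\begin{proof}
By the Brian\c{c}on--Skoda theorem, $y=\sum_ib_iy_i$ with $b_i\in\fb^{k-\ell}$ and $y_i\in\cP$. We may take the $y_i$ homogeneous of degree $n\ell e$. Now apply the Reynolds operator $\cP\to E$, which is $E$-linear.
\end{proof}

\subsection{Semistable lattices}

A \emph{lattice} is the $O$-span of a $K$-basis of $U\ot K$. Let $M:=U\ot O$. For a lattice $L\subseteq M$ let $\bar L$ be its image in $M/tM=U$, and put
\[
 \delta(L):=\len(M/L),\qquad \gamma(L):=\min_{X\in L}v(w(X)).
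\]
If $L=gM$, then $\delta(L)=v(\Delta(g))$, and $\gamma(L)$ is the minimal valuation of a coefficient of $w\circ g$.

An element $g\in\End(U)$ is called semistable if $y(g)\ne0$ for some $y\in E_d$ with $d>0$. Equivalently, $0\notin\ol{Hg}$. This depends only on the image of $g$, because $E_d$ is $G$-stable.

\begin{definition}
A lattice $L\subseteq M$ is \emph{semistable} if $\bar L$ is the image of a semistable element of $\End(U)$. It is \emph{split} if $L=\bigoplus_it^{a_i}OY_i$ for a basis $Y_1,\dots,Y_m$ of $U$.
\end{definition}

For the determinant, semistability means that $\bar L$ has full noncommutative rank.

We need the \emph{semistable reduction theorem} of geometric invariant theory \cite{Se}, \cite[\S2]{Sha}, in the following form. Let $g\in\End(U)\ot K$ be such that some homogeneous $H$-invariant of positive degree does not vanish at $g$. After replacing $t$ by a root of $t$, there are $c\in K^\times$ and $h\in H(K)$ such that $chg$ has entries in $O$ and its reduction modulo $t$ is semistable.

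\begin{lemma}\label{le:split}
Let $L\subseteq M$ be a semistable lattice.
\begin{enumerate}
\item There is a split lattice $L'$ with $\bar L'=\bar L$, $\delta(L')=\delta(L)$ and $\gamma(L')\ge\gamma(L)$.
\item For every $\e>0$ there are $h\in H$ and $g\in\End(U)$ with image $h\bar L$ such that $\rho:=gg^\dagger$ has trace $1$ and $|\tr(\rho\xi)|\le\e\|\xi\|$ for all Hermitian $\xi\in\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose an $O$-basis $Y_i$ of $M$ such that the $t^{a_i}Y_i$ form a basis of $L$. Let $L':=\bigoplus_it^{a_i}O\bar Y_i$, where the bar denotes reduction modulo $t$. Write $w(\sum_ix_iY_i)=\sum_\alpha c_\alpha x^\alpha$. Then $\gamma(L)=\min_\alpha(\langle\alpha,a\rangle+v(c_\alpha))$, while $\gamma(L')$ is the same minimum taken over those $\alpha$ with $v(c_\alpha)=0$.

2. Let $g_1$ have image $\bar L$, and let $g_0$ be an element of minimal norm in $\ol{Hg_1}$. Then $g_0\ne0$. Differentiating the norm gives $\tr(g_0g_0^\dagger\xi)=0$ for Hermitian $\xi\in\fh$. Take $hg_1$ close to $g_0$ and normalize it.
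\end{proof}

Replacing $L$ by $hL$ with $h\in H$ changes neither $\delta$ nor $\gamma$, and it preserves the property of being split.

\section{Conductor and multiplicities}\label{se:conductor}

\begin{definition}\label{def:margin}
The form $w$ has \emph{margin} $\eta>0$ if every semistable lattice $L\subseteq M$ satisfies $\delta(L)\ge(1+\eta)\,n\,\gamma(L)$.
\end{definition}

\begin{definition}\label{def:denom}
A \emph{space of denominators} of degree $r$ and order $q$ is a nonzero $G$-stable subspace $\fc\subseteq R_r$ such that $\fc^{qd}E_d\subseteq R$ for all $d\ge1$.
\end{definition}

The next two theorems are proved in Sections~\ref{se:denom} and~\ref{se:margin}.

\begin{theorem}\label{th:denom}
The forms $\det_n$ and $\per_n$ have spaces of denominators of degree at most $2n^4$. The order is $288n$ for $\det_n$ and $2n^4$ for $\per_n$.
\end{theorem}

\begin{theorem}\label{th:margin}
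The form $\det_n$ has margin $1/7$, and $\per_n$ has margin $1/(2n^5)$.
\end{theorem}

\subsection{A power of the fundamental invariant in the conductor}

\begin{proposition}\label{pro:integral}
Suppose that $w$ has margin $\eta$, and let $s>0$ be even.
\begin{enumerate}
\item If $\eta ns\ge d$, then $\Delta^sE_d\subseteq\tR$. In particular, $\Delta^2\in\tR$.
\item Let $\fc\subseteq R_r$ be a nonzero $G$-stable subspace. If $s\ge nr(1+1/\eta)$, then $\Delta^s$ is integral over the ideal of $\cP$ generated by $\fc R_{ns-r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:normalization}, both assertions say that an $H$-invariant divisible by $\Delta$ is integral over an ideal generated by $H$-invariants of the same degree. We apply the curve criterion. There is nothing to check if $\Delta(g)=0$. Otherwise the semistable reduction theorem applies, as $\Delta^2\in E$. The inequality to be checked is not affected by adjoining a root of $t$, nor by replacing $g$ with $chg$. So we may assume that $L=gM$ is a semistable lattice. Write $\delta=\delta(L)$ and $\gamma=\gamma(L)$. The minimal valuation of $R_j$ at $g$ is $j\gamma$.

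1. For $y\in E_d$ we have $v((\Delta^sy)(g))\ge s\delta\ge(1+\eta)ns\gamma\ge(ns+d)\gamma$, as required.

2. Let $c_1,c_2,\dots$ be a basis of $\fc$. Since $\fc$ is $G$-stable, it contains some $c$ with $c(1)\ne0$, and $c(gg')=\sum_ic_i(g)p_i(g')$ with polynomials $p_i$. Take $g':=t^\delta g^{-1}$, which has entries in $O$. Then $c(gg')=t^{nr\delta}c(1)$, so $v(c_i(g))\le nr\delta$ for some $i$. The minimal valuation of $\fc R_{ns-r}$ at $g$ is therefore at most
\[
 nr\delta+ns\gamma\ \le\ \frac{\eta}{1+\eta}\,s\delta+\frac1{1+\eta}\,s\delta\ =\ v(\Delta^s(g)).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:general}
Suppose that $w$ has margin $\eta$ and a space $\fc$ of denominators of degree $r$ and order $q$. Let $\sigma\ge nr(1+1/\eta)$ be a positive even integer and put $N:=q\ell(n\sigma+1)$. Then $\Delta^s\tR\subseteq R$ for all even $s\ge\sigma(N+\ell)$.
\end{theorem}

\begin{proof}
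By \eqref{eq:normalization} and Lemma~\ref{le:division} with $\fb=R_1$, we have $\tR_d\subseteq R_{d-\ell}E_\ell$ for $d\ge\ell$. Hence
\begin{equation}\label{eq:generation}
 \tR\ \subseteq\ \sum_{e\le\ell}R\,E_e.
\end{equation}
Next let $\fb:=\fc R_{n\sigma-r}\subseteq R_{n\sigma}$. By Proposition~\ref{pro:integral}(2), $\Delta^{\sigma(N+\ell)}$ is integral over $(\fb\cP)^{N+\ell}$. A second application of Lemma~\ref{le:division} gives
\[
 \Delta^{\sigma(N+\ell)}\in\fb^NE_{\ell n\sigma}\subseteq R\,\fc^NE_{\ell n\sigma}.
\]
For $e\le\ell$ we have $N\ge q(\ell n\sigma+e)$, and therefore
\[
 \Delta^{\sigma(N+\ell)}E_e\subseteq R\,\fc^NE_{\ell n\sigma+e}\subseteq R.
\]
With \eqref{eq:generation} this proves the assertion for $s=\sigma(N+\ell)$. It follows for larger even $s$ because $\Delta^2\in\tR$.
\end{proof}

We define the \emph{conductor exponent} $s(w)$ as the least even $s\ge0$ such that $\Delta^s\tR\subseteq R$.

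\begin{theorem}\label{th:conductor}
We have $s(\det_n)=O(n^{16})$ and $s(\per_n)=O(n^{29})$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:general} gives $s(w)=O(q\ell n\sigma^2)$. By Theorems~\ref{th:denom} and~\ref{th:margin} we may take $\sigma=O(n^5)$ and $q=O(n)$ for the determinant, and $\sigma=O(n^{10})$ and $q=O(n^4)$ for the permanent.
\end{proof}

In particular $\Delta^{s(w)+2}\in R$, so $\Phi_w=\Delta^a$ with $a\le s(w)+2$. Let $s$ be the least positive multiple of $2a$ with $s\ge s(w)$. Then $\Psi:=\Delta^s$, of degree $ns$, is the power of $\Phi_w$ announced in the introduction.

\subsection{Multiplicities in the orbit closure}

Proposition~\ref{pro:integral}(1) now gives an effective form of the localization theorem of~\cite{BI}.

\begin{corollary}\label{cor:extension}
Suppose that $w$ has margin $\eta$. Then $\Delta^{s(w)+s}E_d\subseteq R$ for all even $s\ge d/(\eta n)$.
\end{corollary}

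\begin{theorem}\label{th:main}
There is a constant $C$ such that the following holds for all $n\ge3$ and all partitions $\la$ of $nd$ into at most $m=n^2$ parts, where $\bar\la=|\la|/m$.
\begin{enumerate}
\item If $\la_m\ge\frac78\bar\la+Cn^{16}$, then $\mult_\la\Oh(\ol{G\det_n})=\sk(\la,n\times d)$.
\item If $\la_m\ge(1-\frac1{3n^5})\bar\la+Cn^{29}$, then $\mult_\la\Oh(\ol{G\per_n})=\dim(S_\la U^*)^H$.
\end{enumerate}
In both cases every regular function of type $\la$ on the orbit extends to the orbit closure.
\end{theorem}

\begin{proof}
Let $\eta$ be the margin from Theorem~\ref{th:margin}, and note that $\bar\la=d/n$. By Theorem~\ref{th:conductor}, for suitable $C$ the hypothesis implies
\[
 \la_m\ \ge\ \frac{d}{(1+\eta)n}+s(w)+2.
\]
So there is an even $s$ with $(1+\eta)ns\ge d$ and $s(w)+s\le\la_m$. Put $d':=d-n(s(w)+s)$. Then $0\le d'\le\eta ns$. By \eqref{eq:shift} and Corollary~\ref{cor:extension},
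\[
 E[\la]\subseteq\Delta^{s(w)+s}E_{d'}\subseteq R.
\]
The multiplicities are now given by \eqref{eq:cauchy} and, for the determinant, by \cite[\S5.2]{BLMW}.
\end{proof}

In the range of the first assertion, the multiplicity of $\la$ in the vanishing ideal of $\ol{G\det_n}$ is thus the plethysm coefficient of $\la$ in $\Sym^d\Sym^nU$ minus $\sk(\la,n\times d)$.

The next corollary separates two orbit closures by their stabilizers, in the manner of \cite{IK}. The separation itself is easy by other means.

\begin{corollary}\label{cor:obstruction}
Let $s\ge s(\per_n)+4n^5+2$ be even. The partition $\la=(s+1,s+1,s,\dots,s,s-1,s-1)$ with $m$ parts occurs in $\Oh(\ol{G\per_n})$ but not in $\Oh(\ol{G\det_n})$.
\end{corollary}

\begin{proof}
Let $V$ be the irreducible $G$-module of highest weight $(1,1,0,\dots,0,-1,-1)$. Since $s$ is even, $S_\la U^*\simeq V$ as $H$-modules. We have $\End(\Lambda^2U)\simeq V\oplus\End(U)$, and $U$ is irreducible under both stabilizers. Hence $V^H\ne0$ iff $\Lambda^2U$ is a reducible $H$-module.

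For the determinant, $\Lambda^2U$ is the sum of the two nonisomorphic irreducible $\SL_n\times\SL_n$-modules $\Lambda^2\C^n\ot\Sym^2\C^n$ and $\Sym^2\C^n\ot\Lambda^2\C^n$. The transposition exchanges them, so $V^H=0$.

For the permanent, the wedge products of matrix units in a common row or column span a proper submodule, so $E[\la]\ne0$. Finally, $E[\la]\subseteq\Delta^{s-2}E_{2n}\subseteq R$ by \eqref{eq:shift} and Corollary~\ref{cor:extension}.
\end{proof}

\subsection{A constant fraction of full columns is necessary}

We use the spaces of exterior multiplication maps, for which the ratio of noncommutative to commutative rank tends to $2$, see \cite{DM}. The resulting degenerations of the determinant appear in \cite{LMR} for $n=3$ and in \cite{She} in general.

\begin{theorem}\label{th:lower}
Let $w=\det_n$ with $n\ge\binom{2p+1}{p}$ for some $p\ge1$, and let $0\le\theta<\frac{p}{2p+1}$. For every $C$ there are $d$ and a partition $\la$ of $nd$ into $m$ parts such that
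\[
 \la_m\ge\theta\bar\la+C\qquad\text{and}\qquad\mult_\la R\le\mult_\la\tR<\sk(\la,n\times d).
\]
\end{theorem}

\begin{proof}
Put $b:=\binom{2p+1}{p}$. Let $\mathcal K\subseteq\C^{b\times b}$ be the space of the maps $\Lambda^p\C^{2p+1}\to\Lambda^{p+1}\C^{2p+1}$, $u\mapsto x\wedge u$. For $x\ne0$ such a map has corank $k:=\binom{2p}{p-1}=bp/(2p+1)$. Let $L$ be the lattice of the block matrices
\[
 \begin{pmatrix}X+t^2Y_1&tY_2\\ tY_3&Y_4\end{pmatrix},
\]
where $X\in\mathcal K\ot O$ and the $Y_i$ have entries in $O$. Then $\delta(L)\le2b^2+2b(n-b)=2bn$. If $Y_4$ is invertible over $O$, the determinant equals $\det(Y_4)\,\det(X+t^2(Y_1-Y_2Y_4^{-1}Y_3))$, which is divisible by $t^{2k}$. Since $\gamma(L)$ is attained at a generic element of $L$, we get $\gamma(L)\ge2k$.

The maps $X_i$ given by the standard basis vectors $x$ satisfy $\sum_iX_i^\dagger X_i=\sum_iX_iX_i^\dagger=(p+1)I$. Together with suitably scaled matrix units of the last block, they form a tuple that spans $\bar L$ and for which both sums are scalar. By the Kempf--Ness theorem \cite{KN}, this tuple has a closed $H$-orbit. So $L$ is semistable.

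Write $L=gM$ and choose $y\in E_e$ with $e>0$ and $v(y(g))=0$. If $\Delta^sy^j\in\tR$, then \eqref{eq:normalization} gives $s\delta(L)\ge(ns+je)\gamma(L)$, and hence
\[
 \frac{ns}{ns+je}\ \ge\ \frac{n\gamma(L)}{\delta(L)}\ \ge\ \frac{p}{2p+1}.
\]
Choose $j$ and an even $s$ such that $\theta':=ns/(ns+je)$ lies strictly between $\theta$ and $p/(2p+1)$. Then some isotypic component $E[\la]$ of $\Delta^sE_{je}$ is not contained in $\tR$. It satisfies $\la_m\ge s=\theta'\bar\la$. Multiplying $s$ and $j$ by a large integer makes $\la_m-\theta\bar\la$ as large as we wish.
\end{proof}

\begin{problem}
Does $\det_n$ have margin $1$? This would give Theorem~\ref{th:main}(1) with the optimal constant $1/2$. Inequality \eqref{eq:two-bounds} below gives $\delta(L)\ge(2-o(1))n\gamma(L)$ if the generic element of $\bar L$ has corank $o(n)$.
\end{problem}

\begin{problem}
Does $\per_n$ have a margin independent of $n$? What is the order of growth of $s(\det_n)$?
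\end{problem}

\section{Constructing denominators}\label{se:denom}

We prove Theorem~\ref{th:denom}. As in Kayal's equivalence tests \cite{Ka}, the starting point is that the Lie algebra of the stabilizer of a form is computed from its coefficients by linear algebra.

\subsection{The Casimir tensor}

A \emph{tensor} is an element $\tau$ of some space $U^{\ot a}\ot(U^*)^{\ot b}$. For $g\in G$ put $\tau^g:=g^{-1}\tau$. The coordinates of $\tau^g$ are regular functions of $g\in G$. We view $w$ as a symmetric tensor in $(U^*)^{\ot n}$, so that $w^g=w\circ g$. The \emph{Casimir tensor} is
\[
 \Omega:=\sum_i\xi_i\ot\xi^i\in\End(U\ot U),
\]
where $(\xi_i)$ and $(\xi^i)$ are bases of $\fh$ that are dual under the trace form.

\begin{lemma}\label{le:casimir}
There is a nonzero $G$-stable subspace $\fc\subseteq R_r$ with $r\le2n^4$ such that the coordinates of $c(g)\Omega^g$ lie in $R$ for all $c\in\fc$.
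\end{lemma}

\begin{proof}
Fix a basis of $\End(U)$ that is orthonormal for the trace form. The Lie algebra $g^{-1}\fh g$ is the kernel of the map $\xi\mapsto\xi\cdot(w\circ g)$. The matrix of this map has entries in $R_1$ and constant rank $j\le n^4$ on $G$. Let $A(g)$ consist of $j$ of its rows that are independent at $g=1$. The row space of $A(1)$ is the orthogonal complement of $\fh$, on which the trace form is nondegenerate. So $c:=\det(AA^T)\in R_{2j}$ is nonzero.

Where $c(g)\ne0$, the coordinate matrix of $\Omega^g$ is the orthogonal projector onto $\ker A(g)$, namely $I-A^T(AA^T)^{-1}A$. Hence the coordinates of $c(g)\Omega^g$ lie in $R$. The same holds for every translate $c(gg_0)$, because $R$ is $G$-stable and $\Omega^{gg_0}=g_0^{-1}\Omega^g$. Let $\fc$ be the span of these translates.
\end{proof}

Fix this space $\fc$. We say that a tensor $\tau$ has \emph{level} $j$ if $\fc^j$ multiplies the coordinates of $\tau^g$ into $R$. A tensor of level $j$ also has level $j+1$. The level is preserved by linear combinations, permutations of factors and contractions, and levels add under tensor products. The identity of $U$ and the tensor $w$ have level $0$, and $\Omega$ has level $1$.

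Since $H$ is reductive, $E_d$ is spanned by the coordinates of $\tau^g$ for the $H$-invariant tensors $\tau\in(U^*)^{\ot N}$, where $N:=nd$. It therefore suffices to show that these tensors have level $qd$, with $q$ as in Theorem~\ref{th:denom}.

\subsection{The determinant}

Write $U=U_1\ot U_2$ with $U_1=U_2=\C^n$, and put $H_0:=\SL(U_1)\times\SL(U_2)$. Let $F_i\in\End(U\ot U)$ exchange the two copies of $U_i$. Put $\Sigma:=F_1+F_2$ and $\Theta:=F_1-F_2$. We have $n\Omega=\Sigma-\frac2nI$, so $\Sigma$ has level $1$. The product $F_1F_2$ exchanges the two copies of $U$ and has level $0$.

\begin{lemma}\label{le:theta}
The tensor $\Theta\ot\Theta$ has level $576$.
\end{lemma}

\begin{proof}
Consider the Casimir operator $\sum_i\xi_i\xi^i$ on the module $\cW:=\End(U\ot U)$. It is a signed sum of terms in which the two halves of $\Omega$ act on two, possibly equal, tensor factors of $\cW$. So it has level $1$. It acts by a scalar on each irreducible $H_0$-summand, and this scalar vanishes only on the trivial summands. The number of summands is at most the dimension of the commutant of $\GL(U_1)\times\GL(U_2)$ on $\cW$. By Schur--Weyl duality this is at most $(4!)^2=576$. Hence the equivariant projector $\Pi$ onto $\cW^{H_0}$ is a polynomial of degree at most $576$ in the Casimir operator, and it has level $576$.

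The space $\cW^{H_0}$ has the basis $I,F_1F_2,\Sigma,\Theta$, and the trace form of $\cW$ is nondegenerate on it. The transposition fixes the first three elements and changes the sign of $\Theta$. So $\Theta$ is orthogonal to the other three. Identifying $\End(\cW)$ with $\cW\ot\cW$ by the trace form, we get
\[
 \Pi=\Pi'+\frac{\Theta\ot\Theta}{\tr(\Theta^2)},
\]
where $\Pi'$ is a linear combination of tensor products of two of $I,F_1F_2,\Sigma$. Since $\Pi'$ has level $2$, the assertion follows.
\end{proof}

For $\pi\in S_N$ let $\pi_i\in\End(U^{\ot N})$ permute the copies of $U_i$. Up to a scalar, $w$ is the tensor product of the volume forms of $U_1$ and $U_2$. By the first fundamental theorem for $\SL_n$, the $H_0$-invariants in $(U^*)^{\ot N}$ are spanned by the tensors $w^{\ot d}\circ\pi_1$ and their images under permutations of the factors $U^*$. Averaging over the transposition, we see that the $H$-invariants are spanned in the same way by the tensors $w^{\ot d}\circ(\pi_1+\pi_2)$.

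Write $\pi$ as a product of fewer than $N$ transpositions $(a\,b)$. Then
\[
 \pi_1+\pi_2=\prod\tfrac12(\Sigma_{ab}+\Theta_{ab})+\prod\tfrac12(\Sigma_{ab}-\Theta_{ab}),
\]
where the subscripts name the factors acted on. On expanding, only terms with an even number of factors $\Theta$ remain. Each of them is a contraction of a tensor product of identities and copies of $\Sigma$ and $\Theta\ot\Theta$. By Lemma~\ref{le:theta} it has level $288N$. So we may take $q=288n$.

\subsection{The permanent}

We call the elements of $[n]^2$ \emph{cells}. Two distinct cells are \emph{adjacent} if they share a row or a column. The automorphism group $\Gamma$ of this graph is generated by the permutations of rows and columns and the transposition.

Let $e_a$ be the matrix unit of the cell $a$. The operator $\Omega$ is diagonal in the basis $e_a\ot e_b$. The eigenvalue of $n\Omega+\frac2nI$ is $2$, $1$ or $0$, according to whether $a$ and $b$ are equal, adjacent or neither. The three spectral projectors are quadratic polynomials in $\Omega$ and so have level $2$.

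The $H$-invariants in $(U^*)^{\ot N}$ are spanned by the $\Gamma$-orbit sums of the tensors $e^*_{a_1}\ot\dots\ot e^*_{a_N}$, where the sequence $a=(a_1,\dots,a_N)$ meets each row and each column $d$ times. By K\"onig's theorem we may assume, after permuting the factors, that $a$ is a concatenation of the supports of $d$ permutation matrices.

Consider $U^{\ot N}\ot U^{\ot m}$, with the last $m$ factors indexed by the cells. A basis vector assigns a cell to each factor. We multiply the spectral projectors that impose the following conditions.
\begin{itemize}
\item For distinct cells $b,b'$, the cells assigned to the factors $b$ and $b'$ are distinct, and they are adjacent iff $b$ and $b'$ are.
\item For $i\le N$, the same cell is assigned to the factors $i$ and $a_i$.
\end{itemize}
The basis vectors satisfying these conditions correspond to the elements $\pi\in\Gamma$, and they assign $\pi(a_i)$ to the factor $i$. Hence the partial trace of the product over the last $m$ factors is a positive multiple of the coordinate projector $\Pi_a$ belonging to the orbit $\Gamma a$. So $\Pi_a$ has level $2\binom m2+2N\le2n^4d$. The tensor $w^{\ot d}\circ\Pi_a$ is a positive multiple of the orbit sum of $a$. So we may take $q=2n^4$. This completes the proof of Theorem~\ref{th:denom}.\qed

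\section{Proof of Theorem~\ref{th:margin}}\label{se:margin}

\subsection{Flanders' inequality for lattices}

In this subsection $M=O^{j\times j}$ for an arbitrary $j\ge1$. The dual of a lattice $L\subseteq K^{j\times j}$ is $L^\vee:=\{Z\mid\tr(ZY)\in O\text{ for all }Y\in L\}$. Duality reverses inclusions, preserves relative lengths, and fixes $M$.

\begin{lemma}\label{le:flanders}
Let $L\subseteq M$ be a lattice on which the minimal valuation $\gamma$ of the determinant is attained at $Y_0$. Put $T(Y):=Y_0^{-1}YY_0^{-1}$ and $N:=L^\vee\cap T(M)$. Then $N\supseteq M$ and
\[
 \len(M/L)\ \ge\ \len(N/M)\ \ge\ j\gamma.
\]
\end{lemma}

\begin{proof}
Both $L^\vee$ and $T(M)$ contain $M$, and the first inequality follows from $N\subseteq L^\vee$.

For $Y\in L$ we have $\det(I+zY_0^{-1}Y)\in O$ for all $z\in\C$. So the characteristic polynomial of $Y_0^{-1}Y$ has coefficients in $O$, and $\tr((Y_0^{-1}Y)^2)\in O$. By polarization, $T(L)\subseteq L^\vee$.

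Since $T(M)^\vee=T^{-1}(M)$, we have $N^\vee=L+T^{-1}(M)$. Hence $T(N^\vee)=T(L)+M\subseteq N$. Using $\len(T(M)/M)=2j\gamma$, we obtain
\begin{align*}
 \len(N/M)&=\len(M/N^\vee)=\len(T(M)/T(N^\vee))\\
 &\ge\len(T(M)/N)=2j\gamma-\len(N/M).\qedhere
\end{align*}
\end{proof}

We shall average this inequality over many choices of $Y_0$. For this purpose we replace lattices by Hermitian operators. Let $N\supseteq M$ be a lattice. For $i\ge1$ let $N_i$ be the image of $t^iN\cap M$ in $M/tM$, and let $A(N)$ be the sum of the orthogonal projectors onto the $N_i$. Choose a basis $Z_a$ of $M$ such that the $t^{-e_a}Z_a$ form a basis of $N$. Then $N_i$ is spanned by the $\bar Z_a$ with $e_a\ge i$. Consequently
\begin{equation}\label{eq:A}
 \tr A(N)=\len(N/M),\qquad 0\le A(N)\le A(N')\ \text{ if }N\subseteq N'.
\end{equation}

\subsection{The margin of the determinant}

Let $L$ be a semistable lattice, $\delta=\delta(L)$ and $\gamma=\gamma(L)$. By Lemma~\ref{le:split}(1) we may assume that $L$ is split, so that $\bar L\subseteq L$. We may also assume $\gamma>0$. Then the generic element of $\bar L$ has corank $k\ge1$. Put $A:=A(L^\vee)$, so that $\tr A=\delta$.

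For $n\times n$ matrices $S,S'$ we write $S\ot S'$ for the operator $Z\mapsto SZS'$ on $U$. Its trace is $\tr S\cdot\tr S'$, and it is positive semidefinite if $S$ and $S'$ are.

Call $X\in\bar L$ \emph{general} if it has corank $k$ and is the reduction of some $Y_0\in L$ with $v(\det(Y_0))=\gamma$. The reduction of $t^{-\gamma}\det$ is a nonzero polynomial on $L/tL$, so almost all $X\in\bar L$ are general. Let $P$ and $P'$ be the orthogonal projectors onto $\ker X$ and $\ker X^\dagger$.

\begin{lemma}\label{le:local}
Let $X$ be general. Let $Q,Q'$ be Hermitian matrices of trace $k$ with eigenvalues in $[0,\theta]$, where $\theta\le1$. Then
\begin{align}
 \tr\big((P\ot I+I\ot P')A\big)&\ge(n+k)\gamma,\label{eq:local1}\\
 \tr\big((P\ot(I-Q')+(I-Q)\ot P')A\big)&\ge(n-2k(1+\theta))\gamma.\label{eq:local2}
\end{align}
\end{lemma}

\begin{proof}
(1) Let $u,u'\colon\C^k\to\C^n$ be isometries onto $\ker X$ and $\ker X^\dagger$, and put $\pi(Y):=u'^\dagger Yu$. The coefficient of $z^{n-k}$ in $\det(zX+Y)$ is a nonzero constant times $\det(\pi(Y))$. Since $X\in L$, the determinant has valuation at least $\gamma$ on the lattice $\pi(L)\subseteq O^{k\times k}$. By Lemma~\ref{le:flanders}, this lattice has colength at least $k\gamma$.

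The lattice $N':=M+u\,\pi(L)^\vee u'^\dagger$ is contained in $L^\vee$, and $\len(N'/M)\ge k\gamma$. All its spaces $N'_i$ lie in the image of $P\ot P'$. So \eqref{eq:A} gives
\begin{equation}\label{eq:corner}
 \tr((P\ot P')A)\ge\tr((P\ot P')A(N'))=\tr A(N')\ge k\gamma.
\end{equation}

(2) Let $Y_0$ be as in the definition of general, and let $T,N$ be as in Lemma~\ref{le:flanders}. We claim that
\begin{equation}\label{eq:B}
 B:=A(T(M))=S\ot I+I\ot S',
\end{equation}
where $S,S'$ are positive semidefinite of trace $\gamma$, with images in $\ker X$ and $\ker X^\dagger$, respectively.

By the Smith normal form, there are integers $e_1\ge\dots\ge e_n\ge0$ with sum $\gamma$, a basis of column vectors $c_a$ of $O^n$, and a basis of row vectors $r_b$ of $O^n$, with the following properties. The vectors $t^{-e_a}c_a$ span the column lattice of $Y_0^{-1}$, and the vectors $t^{-e_b}r_b$ span its row lattice. If $e_a>0$, then $X\bar c_a=0$ and $\bar r_aX=0$. The matrices $t^{-e_a-e_b}c_ar_b$ form a basis of $T(M)$. So $T(M)_i$ is spanned by the $\bar c_a\bar r_b$ with $e_a+e_b\ge i$. These spaces do not change if we apply the Gram--Schmidt process to $\bar c_1,\dots,\bar c_n$ and to $\bar r_1,\dots,\bar r_n$. After doing so, \eqref{eq:B} holds with $S=\sum_ae_a\bar c_a\bar c_a^\dagger$ and $S'=\sum_be_b\bar r_b^\dagger\bar r_b$.

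(3) Put $A_0:=A(N)$. By \eqref{eq:A} and Lemma~\ref{le:flanders},
\[
 0\le A_0\le A,\qquad A_0\le B,\qquad\tr A_0\ge n\gamma.
\]
The operator $\Pi:=P\ot I+I\ot P'-P\ot P'$ is an orthogonal projector. Its image contains the image of $B$, and hence that of $A_0$. Therefore $\tr(\Pi A)\ge\tr(\Pi A_0)=\tr A_0\ge n\gamma$. Adding \eqref{eq:corner} gives \eqref{eq:local1}.

The operator multiplying $A$ in \eqref{eq:local2} is positive semidefinite. It equals $\Pi+P\ot P'-D$, where $D:=P\ot Q'+Q\ot P'\ge0$. So the left-hand side of \eqref{eq:local2} is at least
\[
 \tr((\Pi+P\ot P'-D)A_0)\ \ge\ n\gamma-\tr(DB).
\]
By \eqref{eq:B},
\[
 \tr((P\ot Q')B)=\tr(PS)\tr Q'+\tr P\,\tr(Q'S')\le k\gamma+k\theta\gamma.
\]
The same bound holds for $Q\ot P'$, and \eqref{eq:local2} follows.
\end{proof}

Semistability enters through the next lemma. It is an operator version of the theorem of Fortin and Reutenauer \cite{FR} that a space of full noncommutative rank contains a matrix of rank at least $n/2$. The normalization in its proof is Gurvits' operator scaling~\cite{Gu}.

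\begin{lemma}\label{le:gauss}
Let $\theta>1/2$. After replacing $L$ by $hL$ for a suitable $h\in H$, there is a nondegenerate Gaussian distribution of $X$ on $\bar L$ such that $\Ex P\le\theta I$ and $\Ex P'\le\theta I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:split}(2), and let $X_1,\dots,X_m$ be the images of the matrix units under $\sqrt n\,g$. They span $\bar L$, and both $\sum_iX_i^\dagger X_i$ and $\sum_iX_iX_i^\dagger$ tend to $I$ as $\e\to0$. Let $X:=\sum_iz_iX_i$ with independent standard complex Gaussians $z_i$. Then $\Ex X^\dagger X=\sum_iX_i^\dagger X_i$. By Wick's formula,
\[
 \Ex\big[(X^\dagger X)^2\big]=\Big(\sum_iX_i^\dagger X_i\Big)^2+\sum_iX_i^\dagger\Big(\sum_jX_jX_j^\dagger\Big)X_i,
\]
which tends to $2I$. Now $P\le(I-\frac12X^\dagger X)^2$, and the expectation of the right-hand side tends to $\frac12I$. The same argument with $XX^\dagger$ applies to $P'$.
\end{proof}

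Let $1/2<\theta\le1$, take $X$ as in Lemma~\ref{le:gauss}, and put $Q:=\Ex P$ and $Q':=\Ex P'$. Almost surely $X$ is general, so $Q$ and $Q'$ have trace $k$. We take expectations in Lemma~\ref{le:local}, noting that $A$ does not depend on $X$. The two operators multiplying $A$ have the expectations
\[
 Q\ot I+I\ot Q'\qquad\text{and}\qquad Q\ot I+I\ot Q'-2\,Q\ot Q'.
\]
Their eigenvalues are $x+x'$ and $x+x'-2xx'$ with $x,x'\in[0,\theta]$. These are at most $2\theta$ and $\theta$, respectively, as one checks at the corners of the square. Since $A\ge0$ has trace $\delta$, we get $2\theta\delta\ge(n+k)\gamma$ and $\theta\delta\ge(n-2k(1+\theta))\gamma$. The numbers $\delta,\gamma,k$ do not depend on $\theta$. Letting $\theta\to1/2$ yields
\begin{equation}\label{eq:two-bounds}
 \delta\ge(n+k)\gamma,\qquad\delta\ge(2n-6k)\gamma.
\end{equation}
Six times the first inequality plus the second gives $7\delta\ge8n\gamma$. Hence $\det_n$ has margin $1/7$.

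\subsection{The margin of the permanent}

We equip the forms on $U$ with the unitarily invariant inner product for which the monomials $x^\alpha$ are orthogonal and $\|x^\alpha\|^2=\alpha!$. Then $w=\per_n$ satisfies $\|w\|^2=n!$. For $\xi\in\End(U)$ let $D_\xi w$ be the derivative of $w$ along the vector field $X\mapsto\xi X$. For cells $a,b$ we have $\langle x_b\partial_aw,w\rangle=\langle\partial_aw,\partial_bw\rangle$. This equals $(n-1)!$ if $a=b$ and vanishes otherwise. Hence
\begin{equation}\label{eq:mean}
 \langle D_\xi w,w\rangle=\tfrac1n\tr(\xi)\,\|w\|^2.
\end{equation}

\begin{lemma}\label{le:gap}
If $\xi$ is orthogonal to $\fh\oplus\C I$, then $\|D_\xi w\|^2\ge\frac1{2n}\|\xi\|^2\|w\|^2$.
\end{lemma}

\begin{proof}
We group the forms $x_b\partial_aw$ by their degrees in the rows and columns. Different groups are orthogonal, so we may treat them separately.

If $a$ and $b$ share neither a row nor a column, then $x_b\partial_aw$ is alone in its group. Its squared norm is at least $(n-1)!$.

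For fixed $j\ne j'$, the $n$ forms $x_{ij'}\partial_{ij}w$ make up a group. Their Gram matrix has diagonal entries $(n-1)!$ and off-diagonal entries $(n-2)!$. Its least eigenvalue is $(n-1)!-(n-2)!\ge\frac12(n-1)!$. The same holds with rows and columns exchanged.

The remaining group belongs to the diagonal part of $\xi$. By assumption this part is an array $(\xi_{ij})$ with vanishing row and column sums. Its contribution is
\[
 \sum_{\pi\in S_n}\Big|\sum_i\xi_{i\pi(i)}\Big|^2=\big((n-1)!+(n-2)!\big)\sum_{i,j}|\xi_{ij}|^2.\qedhere
\]
\end{proof}

Let $L$ be a semistable lattice, $\delta=\delta(L)$ and $\gamma=\gamma(L)$. We may assume that $L$ is split and $\delta>0$. Let $0<\e<1/m$, take $h$ and $\rho$ from Lemma~\ref{le:split}(2), and replace $L$ by $hL$. Write $L=\bigoplus_it^{a_i}OY_i$. Applying the Gram--Schmidt process in the order of increasing $a_i$, we may assume that the $Y_i$ are orthonormal. Let $A$ be the Hermitian operator with $AY_i=a_iY_i$. Then $\tr A=\delta$, $\|A\|\le\delta$ and $\ker A=\bar L$.

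Decompose $A=\frac\delta mI+\xi_0+\xi$, where $\xi_0\in\fh$ and $\xi$ is orthogonal to $\fh\oplus\C I$. Both $\xi_0$ and $\xi$ are Hermitian. The image of $\rho$ is $\bar L$, so
\[
 0=\tr(\rho A)\ \ge\ \frac\delta m-\e\delta-\|\xi\|.
\]

Expand $w$ in the coordinates given by the $Y_i$. Choose a term at random, with probability proportional to its squared norm, and let $Z:=\langle\alpha,a\rangle$, where $\alpha$ is its exponent vector. Then $\gamma\le Z\le n\delta$. The terms are orthogonal eigenvectors of $D_A$ with the eigenvalues $\langle\alpha,a\rangle$. So \eqref{eq:mean} gives $\Ex Z=\delta/n$. Moreover $D_Aw-\frac\delta nw=D_\xi w$. By Lemma~\ref{le:gap},
\[
 \frac{\delta^2}{2n}\Big(\frac1m-\e\Big)^2\le\frac{\|D_\xi w\|^2}{\|w\|^2}=\Var Z
 \le\Ex\big[(Z-\gamma)^2\big]\le n\delta\,\Ex[Z-\gamma]=\delta(\delta-n\gamma).
\]
Letting $\e\to0$ gives $\delta-n\gamma\ge\delta/(2n^5)$, and hence $\delta\ge(1+\frac1{2n^5})\,n\gamma$. This completes the proof of Theorem~\ref{th:margin}.\qed

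\end{document}
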